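\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf The inverse spectral problem\\ for Hamiltonian circle actions in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every prequantized Hamiltonian circle action on a compact
four-manifold is determined, up to equivariant symplectomorphism, by the
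semiclassical spectrum of a generic Toeplitz quantization of its momentum map.
The genericity condition is explicit and concerns only the subprincipal symbol.
It is not imposed on the competing system. The condition cannot be dropped: we
determine exactly when two circle actions have isospectral Kostant--Souriau
operators, and we obtain arbitrarily large isospectral families of pairwise
non-homeomorphic manifolds.
\end{abstract}

\section{Introduction}

This paper studies the inverse spectral problem for \emph{periodic Hamiltonian
flows} on compact symplectic four-manifolds. The classical system is a single
function $\Phi$ generating a circle action. The quantum system is a single
Toeplitz operator with principal symbol $\Phi$. We ask whether the eigenvalues
of this operator determine the manifold, the symplectic form and the function
$\Phi$. The answer depends on the quantization. It is positive for a generic
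one, and negative for the most familiar one, the Kostant--Souriau operator.

The question is a case of the general problem of recovering a classical system
from its semiclassical spectrum; see \cite{PV}, \cite[Section~5]{Pe}, and
\cite[Section~7]{BMMT}, where a quantum approach to counting the fixed points
of circle actions is also proposed. Charles, Pelayo and V\~u Ng\d{o}c
\cite{CPV} solved the problem for toric systems, and Le Floch and V\~u Ng\d{o}c
\cite{LV} for simple semitoric systems. In dimension four, both results use the
joint spectrum of \emph{two} commuting operators, one of which quantizes a
circle action. For the circle action alone, the results of
Pelayo--Polterovich--V\~u Ng\d{o}c \cite{PPV} give the interval $\Phi(M)$ (see
\cite{LP} for circle-valued momentum maps), and the Weyl law gives the
Duistermaat--Heckman measure. Karshon \cite[Section~2.3]{Ka}, answering a
question of Guillemin, showed that this measure does not determine the action.

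\subsection*{Circle actions and their quantizations}

In this paper an \emph{$S^1$-space} $(M,\omega,\Phi)$ is a compact connected
symplectic four-manifold with a function $\Phi$ whose Hamiltonian flow
$\varphi_t$ defines an effective action of $\R/2\pi\Z$. Two $S^1$-spaces are
\emph{isomorphic} if there is a symplectomorphism $F:M\to M'$ with
$\Phi'\circ F=\Phi$. We write $I=\Phi(M)=[m_-,m_+]$.

A fixed point at which $\Phi$ is not extremal is called \emph{interior}. The
closure $S$ of a component of the set of points with stabilizer of finite order
$n\geq 2$ is a two-sphere. We call it an \emph{isotropy sphere} of order
$n_S=n$, and we set $I_S=\Phi(S)$. Karshon \cite{Ka}, following work of Audin
and Ahara--Hattori, classified $S^1$-spaces by a labelled graph. Its vertices
are the components of the fixed point set and its edges are the isotropy
spheres.

We assume throughout that $S^1$-spaces are \emph{prequantized}. This means that
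$M$ carries a Hermitian line bundle $\mathcal L$ with a connection of curvature
$-i\omega$, and that the additive constant in $\Phi$ is chosen so that
$m_-\in\Z$. We also fix an invariant compatible complex structure; one always
exists \cite{Ka}. The quantum spaces are $\Hil_k=\mathrm H^0(M,\mathcal L^k)$.

A \emph{quantization} of the $S^1$-space is any self-adjoint Toeplitz operator
$T=(T_k:\Hil_k\to\Hil_k)$ with principal symbol $\Phi$. One example is the
\emph{Kostant--Souriau operator}
\[
J_k=\Phi+\frac{1}{ik}\nabla_X,\qquad \iota_X\omega=-\dd\Phi .
\]
For any quantization $T$, the sequence $k(T_k-J_k)$ is a Toeplitz operator. We
call its principal symbol $s$ the \emph{subprincipal symbol} of $T$. Every
$s\in\Cinf(M,\R)$ occurs.

Let $\lambda_{1,k}\leq\lambda_{2,k}\leq\cdots$ be the eigenvalues of $T_k$,
repeated with multiplicity. Two self-adjoint Toeplitz operators $T$ and $T'$,
possibly on different manifolds, are \emph{isospectral} if
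$\dim\Hil_k=\dim\Hil_k'$ for large $k$ and
\[
\max_l|\lambda_{l,k}-\lambda'_{l,k}|=o(k^{-3}).
\]

\subsection*{Isospectrality}

Given a quantization with subprincipal symbol $s$, define
\[
\sigma=\frac1{2\pi}\int_0^{2\pi}s\circ\varphi_t\,\dd t,
\qquad
\zeta=(\Phi,\,e^{2\pi i\sigma}):M\to\R\times \mathrm U(1).
\]
On an isotropy sphere $S$ we have $\sigma=\sigma_S\circ\Phi$ with
$\sigma_S\in\Cinf(I_S)$. Thus $\zeta(S)$ is the graph of the function
$z_S=e^{2\pi i\sigma_S}$, and $\zeta$ draws the edges of Karshon's graph on a
cylinder. We call the quantization \emph{nondegenerate} if this drawing is in
general position, in the following sense.
\begin{itemize}
\item[(N1)] If $p$ is an interior fixed point and $x\neq p$ has nontrivial
stabilizer, then $\zeta(x)\neq\zeta(p)$.
\item[(N2)] If $S\neq\tilde S$ are isotropy spheres and $I_S\cap I_{\tilde S}$
has positive length, then the derivatives of $\sigma_S$ and $\sigma_{\tilde S}$
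differ at every point of $I_S\cap I_{\tilde S}$ where $z_S=z_{\tilde S}$.
\end{itemize}

\begin{theorem}[Inverse Spectral Theorem]\label{thm:main}
Let $(M,\omega,\Phi)$ be an $S^1$-space.
\begin{itemize}
\item[{\rm (i)}] The subprincipal symbols of its nondegenerate quantizations
form an open and dense subset of $\Cinf(M,\R)$.
\item[{\rm (ii)}] Let $T$ be a nondegenerate quantization of $(M,\omega,\Phi)$,
and let $T'$ be any quantization of any $S^1$-space $(M',\omega',\Phi')$. If
$T$ and $T'$ are isospectral, then the two $S^1$-spaces are isomorphic.
\end{itemize}
\end{theorem}

If each non-extremal level of $\Phi$ contains at most one non-free orbit, then
(N1) and (N2) are empty conditions, and (ii) applies to every quantization.

When $\sigma$ is small, one need not even assume that the competing system is a
circle action.

\begin{cor}[Uniqueness Among All Hamiltonians]\label{cor:all}
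Let $T$ be a nondegenerate quantization of $(M,\omega,\Phi)$ with
$\max|\sigma|<1/4$. Let $T'$ be any self-adjoint Toeplitz operator, with
principal symbol $\Phi'$, on any compact connected prequantized K\"ahler
manifold $(M',\omega')$. If $T$ and $T'$ are isospectral, then there is a
symplectomorphism $F:M\to M'$ with $\Phi'\circ F=\Phi$.
\end{cor}

By Theorem~\ref{thm:main}(i), every $S^1$-space has quantizations of this kind.

\subsection*{The Kostant--Souriau spectrum}

For $T=J$ we have $\sigma=0$, so the drawing collapses onto a line. We can say
exactly what is lost.

Let $\rho:I\to\R$ be the continuous density of the push-forward of
$(2\pi)^{-2}\omega^2/2$ by $\Phi$. Let $g$ be the genus of $\Phi^{-1}(m_-)$,
with $g=0$ if this set is a point. The \emph{type} of an isotropy sphere $S$ of
order $n$ is the triple $(n,w_S,c_S)$. Here $w_S\in(\Z/n)^\times$ is the weight
of the stabilizer on the normal bundle of $S$, and $c_S\in\Z/n$ is the common
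residue of the two endpoints of $I_S$ (see Section~\ref{sec:model}). For
$E\in I\setminus\Z$, let $\nu_E(n,w,c)$ be the number of isotropy spheres of
type $(n,w,c)$ which meet $\Phi^{-1}(E)$.

\begin{theorem}[Kostant--Souriau Isospectrality]\label{thm:KS}
Two $S^1$-spaces have isospectral Kostant--Souriau operators if and only if
they have the same $I$, $\rho$ and $g$, and the same numbers
\[
\sum_{v\in(\Z/n)^\times}\nu_E(n,v,c)
\qquad\text{and}\qquad
\nu_E(n,w,c)-\nu_E(n,-w,c)
\]
for all $E,n,w,c$. In that case $J_k$ and $J_k'$ have exactly the same
eigenvalues and multiplicities for large $k$.
\end{theorem}

\begin{cor}[Isospectral Families]\label{cor:examples}
For every $N$ there are $N+1$ pairwise non-homeomorphic $S^1$-spaces whose
Kostant--Souriau operators are isospectral. No two of them have the same number
of isolated fixed points.
\end{cor}

The proof of Theorem~\ref{thm:main} rests on a quantum normal form, a trace
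formula and Karshon's classification. The trace of the propagator detects the
edges of the graph at rational times and its vertices at irrational times. For
the competing system, which may be degenerate, contributions to the trace can
cancel. We exclude this with two spectral invariants that are sums of positive
terms, one over the edges and one over the vertices.

\section{The graph of an $S^1$-space}\label{sec:graph}

We collect the facts from \cite{Ka} that we use.

Each of the sets $\Phi^{-1}(m_\pm)$ is a point or a connected surface, and both
have genus $g$. Interior fixed points are isolated. The weights at an interior
fixed point $p$ are $a_p$ and $-b_p$, where $a_p,b_p\geq1$. At every isolated
fixed point the two weights are coprime.

An isotropy sphere $S$ has area $2\pi|I_S|/n_S$, and its two poles are isolated
fixed points. For $n\geq2$, a fixed point has the weight $n$ exactly when it is
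the lower pole of a sphere of order $n$. It has the weight $-n$ exactly when it
is the upper pole of such a sphere. At either pole of $S$, the other weight is
congruent to $w_S$ modulo $n_S$.

The \emph{graph} has one vertex for each component of the fixed point set,
labelled by the value of $\Phi$. The vertex of a fixed surface is also labelled
by its area and genus. Each isotropy sphere $S$ gives an edge labelled $n_S$
which joins its poles.

\begin{theorem}[Karshon {\cite[Theorem 4.1]{Ka}}]\label{thm:karshon}
Two $S^1$-spaces with isomorphic labelled graphs are isomorphic.
\end{theorem}

Write $x_+=\max(x,0)$. By \cite[Section 2.3]{Ka}, for $E\in I$,
\begin{equation}\label{eq:rho}
\rho(E)=\alpha-e\,(E-m_-)-\sum_p\frac{(E-\Phi(p))_+}{a_pb_p},
\end{equation}
where $p$ runs over the interior fixed points. If the minimum is a surface,
then $2\pi\alpha$ is its area and $e$ is its self-intersection number. If it is
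a point with weights $a,b$, then $\alpha=0$ and $e=-1/(ab)$. The area of
$\Phi^{-1}(m_\pm)$ is $2\pi\rho(m_\pm)$. In particular, $I$, $\rho$ and $g$
determine the two extremal vertices and their labels.

\section{The Kostant--Souriau operator}\label{sec:model}

In this section we compute the spectrum of $J_k$.

The flow $\varphi_t$ lifts to a flow of connection-preserving unitary
automorphisms of $\mathcal L$, and
\[
R_k(t):=\exp(2\pi iktJ_k)
\]
is the pull-back of sections by this lift at time $2\pi t$. At a fixed point
$p$ we have $(R_k(t)u)(p)=e^{2\pi ikt\Phi(p)}u(p)$. For $t=1$ the lift covers
the identity and preserves the connection, so it is a constant. This constant
is $1$ because $m_-\in\Z$. Hence $kJ_k$ has integer eigenvalues, and $\Phi$
takes integer values at all fixed points.

The area of an isotropy sphere $S$ lies in $2\pi\Z$, so $n_S$ divides $|I_S|$.
Thus the residue $c_S$ is well defined.

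Let $\{x\}$ denote the fractional part of $x$. For a type $(n,w,c)$ put
\[
\theta_{n,w,c}(j,k)=\Big\{\frac{w^{-1}(j-kc)}{n}\Big\},\qquad (j,k)\in\Z^2,
\]
where $w^{-1}$ is the inverse of $w$ modulo $n$. We write $\theta_S$ for the
function attached to the type of $S$. It vanishes when $j/k$ is an endpoint of
$I_S$.

The next formula is a form of ``quantization commutes with reduction''
\cite{Me}; compare \cite{IS} in the algebraic setting. We give a direct proof,
which includes the critical levels.

\begin{prop}\label{prop:mult}
For large $k$ the spectrum of $J_k$ is contained in $I\cap k^{-1}\Z$, and the
multiplicity of $j/k\in I$ is
\begin{equation}\label{eq:mult}
N(j,k)=1-g+k\rho(j/k)-\sum_{S:\ j/k\in I_S}\theta_S(j,k).
\end{equation}
\end{prop}

\begin{proof}
For large $k$ the higher cohomology of $\mathcal L^k$ vanishes. The holomorphic
Lefschetz formula \cite{AS} then gives an identity of rational functions
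\[
\sum_jN(j,k)\,q^j=\sum_Fq^{k\Phi(F)}Q_F(q),
\]
where $F$ runs over the components of the fixed point set. For a point with
weights $w_1,w_2$ we have $Q_F=(1-q^{w_1})^{-1}(1-q^{w_2})^{-1}$. For a surface
with area $2\pi\alpha_F$, self-intersection $e_F$ and normal weight $\pm1$,
the function $Q_F$ is the sum of the series
$\sum_{m\geq0}(k\alpha_F-me_F+1-g)q^{\pm m}$.

We expand each term at $q=0$. No exponent smaller than $km_-$ occurs. Expanding
at $q=\infty$ shows in the same way that $N(j,k)=0$ for $j>km_+$. For the
maximum, $Q_F(0)=0$, so this term does not contribute when $j\leq km_+$.

Let $a,b\geq 1$ be coprime. By Popoviciu's formula \cite[Theorem 1.5]{BR}, the
coefficient of $q^m$ in $(1-q^a)^{-1}(1-q^b)^{-1}$ is
\[
P(m)=1+\frac m{ab}-\Big\{\frac{b^{-1}m}{a}\Big\}-\Big\{\frac{a^{-1}m}{b}\Big\},
\]
with each inverse taken modulo the denominator. This holds for all $m>-a-b$,
because the rational function has degree $-a-b$. So in both cases the minimum
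contributes to $N(j,k)$ the amount $1-g+k\alpha-e(j-km_-)$, minus
$\theta_S(j,k)$ for each sphere $S$ which starts there.

Now let $p$ be an interior fixed point with weights $a,-b$, and put
$m=j-k\Phi(p)$. We have $Q_p=-q^b(1-q^a)^{-1}(1-q^b)^{-1}$. Hence $p$
contributes nothing if $m<0$, and for $m\geq0$ it contributes
\[
-P(m-b)=-\frac m{ab}-\Big\{\frac{(-b)^{-1}m}{a}\Big\}
+\Big\{\frac{a^{-1}m}{b}\Big\}.
\]
Here we used $\{(x-1)/a\}+1/a-1=-\{-x/a\}$ for $x\in\Z$. The second term on the
right is $-\theta_S(j,k)$ for the sphere which starts at $p$, or $0$ if $a=1$.
The third is $+\theta_S(j,k)$ for the sphere which ends at $p$, or $0$ if
$b=1$. Adding the contributions and using \eqref{eq:rho} gives \eqref{eq:mult}.
\end{proof}

\begin{cor}\label{cor:dim}
Put $\Lambda=\sum_S(1-1/n_S)\,|I_S|$. For large $k$,
\[
\dim\Hil_k=k^2\int_I\rho
+\frac k2\Big(\rho(m_-)+\rho(m_+)+(2-2g)|I|-\Lambda\Big)+1-g.
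\]
\end{cor}

\begin{proof}
Sum \eqref{eq:mult} over $j$. The trapezoidal rule is exact for $\rho$, which
is affine between consecutive integers. The sum of $\theta_S$ over $n_S$
consecutive values of $j$ is $(n_S-1)/2$, and the interval $kI_S$ consists of
$k|I_S|/n_S$ such periods.
\end{proof}

\section{Normal form and trace formula}\label{sec:trace}

\subsection*{Toeplitz calculus}

Let $\Pi_k$ be the orthogonal projector of $\mathrm L^2(M,\mathcal L^k)$ onto
$\Hil_k$, and put $\Op_k(f)=\Pi_kf:\Hil_k\to\Hil_k$. A \emph{Toeplitz operator}
is a sequence $\Op_k(f(\cdot,k))+\Oh(k^{-\infty})$, where
$f(\cdot,k)\sim f_0+k^{-1}f_1+\cdots$ in $\Cinf(M)$. Its principal symbol is
$f_0$. We use the following standard facts \cite{BG,Ch03,MM}. They hold on any
compact prequantized K\"ahler manifold, whose complex dimension we denote by
$d$.

\begin{itemize}
\item[(T1)] Toeplitz operators form an algebra. The expansion of a product is
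given by bidifferential operators, and principal symbols multiply. A Toeplitz
operator has norm $\Oh(k^{-r})$ if and only if $f_0=\dots=f_{r-1}=0$, and its
norm tends to $\max|f_0|$.
\item[(T2)] If $A$ is a self-adjoint Toeplitz operator with principal symbol
$f_0$ and $\chi$ is a smooth function on $\R$, then $\chi(A)$ is a Toeplitz
operator with principal symbol $\chi\circ f_0$. Moreover
$(2\pi/k)^d\tr\chi(A_k)\to\int_M\chi(f_0)\,\omega^d/d!$ (the Weyl law).
\item[(T3)] The kernel of $\Pi_k$ satisfies
$|\Pi_k(x,y)|\leq Ck^de^{-c\sqrt k\,\mathrm{dist}(x,y)}$ for some $C,c>0$
\cite{MM2}. In normal coordinates at any point, with $\mathcal L$ trivialized
by radial parallel transport,
\[
\Big(\frac{2\pi}{k}\Big)^d\,\Pi_k\Big(\frac u{\sqrt k},\frac v{\sqrt k}\Big)
\longrightarrow
\exp\Big(\frac{u\cdot\bar v}2-\frac{|u|^2+|v|^2}4\Big).
\]
\end{itemize}

The operator $J$ is a Toeplitz operator with principal symbol $\Phi$ \cite{Tu}.
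The lifted flow commutes with $\Pi_k$, so
\begin{equation}\label{eq:comm}
[kJ_k,\Op_k(f)]=-i\Op_k(Xf).
\end{equation}

\subsection*{Normal form}

The following proposition is Weinstein's averaging method \cite{We} in the
Toeplitz setting. The induction is the one used for torus actions in
\cite[Section 5]{CPV}.

\begin{prop}\label{prop:nf}
Let $T$ be a quantization of $(M,\omega,\Phi)$. There are unitary operators
$U_k$ and real invariant functions $\sigma_1,\sigma_2$ such that
\[
U_k\,(kT_k)\,U_k^*=kJ_k+B_k+\Oh(k^{-3}),\qquad
B_k=\Op_k(\sigma+k^{-1}\sigma_1+k^{-2}\sigma_2).
\]
The operator $B_k$ commutes with $J_k$. The same holds if the action is not
effective.
\end{prop}

\begin{proof}
Suppose that, after a unitary conjugation, $kT_k=kJ_k+B_k+k^{-r}C_k$. Here
$B_k$ is $\Op_k$ of a polynomial in $k^{-1}$ with real invariant coefficients,
and $C$ is a self-adjoint Toeplitz operator with principal symbol $f$. For
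$r=0$ this holds with $B_k=0$ and $f=s$.

Let $\bar f$ be the average of $f$ under the action. The function
\[
h=\frac1{2\pi}\int_0^{2\pi}t\,(f-\bar f)\circ\varphi_t\,\dd t
\]
satisfies $Xh=f-\bar f$. Put $V_k=\exp(ik^{-r}\Op_k(h))$. By (T1) and (T2),
$V^*$ is a Toeplitz operator. Its expansion begins with $e^{-ih}$ if $r=0$, and
with $1-ik^{-r}h$ if $r\geq1$.

By \eqref{eq:comm}, the operator $V_k(kJ_k)V_k^*-kJ_k=V_k[kJ_k,V_k^*]$ is
$k^{-r}$ times a Toeplitz operator with principal symbol $-Xh$. Conjugation by
$V_k$ changes $B_k+k^{-r}C_k$ by $k^{-r-1}$ times a Toeplitz operator. So we
obtain the same form with $r+1$ in place of $r$, and with
$B_k+k^{-r}\Op_k(\bar f)$ in place of $B_k$. Three steps give the result, and
$[J_k,B_k]=0$ by \eqref{eq:comm}.
\end{proof}

\subsection*{Trace formula}

Let $I^\circ$ be the interior of $I$. For $t\in\R$ and
$\chi\in\Cinf_c(I^\circ)$ set
\[
\tau_k(t,\chi)=\sum_l\chi(\lambda_{l,k})\,e^{2\pi ikt\lambda_{l,k}},
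\qquad q=e^{2\pi it}.
\]
There are $\Oh(k^2)$ terms, and the summand is an $\Oh(k)$-Lipschitz function
of $\lambda_{l,k}$. Therefore
\begin{equation}\label{eq:stable}
\tau_k(t,\chi)-\tau_k'(t,\chi)=o(1)
\quad\text{if $T$ and $T'$ are isospectral.}
\end{equation}

Trace formulas of the following kind are well known \cite{BG,BPU,Ch06}. We need
the exact dependence on $\sigma$, so we include the proof.

\begin{prop}\label{prop:trace}
Let $T$ be any quantization of $(M,\omega,\Phi)$.
\begin{itemize}
\item[{\rm (i)}] If $t$ is irrational, then
\[
\tau_k(t,\chi)=\sum_p\chi(\Phi(p))\,
\frac{q^{k\Phi(p)}\,e^{2\pi it\sigma(p)}}{(1-q^{a_p})(1-q^{-b_p})}+o(1),
\]
where $p$ runs over the interior fixed points.
\item[{\rm (ii)}] If $t$ is rational with denominator $n\geq2$, then, as
$k\to\infty$ through multiples of $n$,
\[
\frac1k\,\tau_k(t,\chi)\longrightarrow
\sum_{S:\ n\mid n_S}\frac{1}{n_S(1-q^{w_S})}
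\int_{I_S}\chi(E)\,e^{2\pi it\sigma_S(E)}\,\dd E .
\]
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} We reduce to an equivariant trace. By
Proposition~\ref{prop:nf} and the min-max principle, $T$ is isospectral to
$\tilde T=J+k^{-1}B$. Since $J_k$ and $B_k$ commute, \eqref{eq:stable} gives
\[
\tau_k(t,\chi)=\tr\big(R_k(t)\,C_k\big)+o(1),\qquad
C_k=\chi(\tilde T_k)\,e^{2\pi itB_k}.
\]
By (T1) and (T2),
\[
C_k=\Op_k(f_0+k^{-1}f_1+k^{-2}f_2)+\Oh(k^{-3}),\qquad
f_0=\chi(\Phi)\,e^{2\pi it\sigma}.
\]
The remainder contributes $\Oh(k^{-1})$ to the trace.

Each $f_r$ is supported in $\Phi^{-1}(\supp\chi)$. Indeed, if $\tilde\chi$
vanishes on $\supp\chi$, then $\tilde\chi(\tilde T_k)C_k=0$. By (T1) and
induction on $r$, the function $f_r$ then vanishes on the open set where
$\tilde\chi\circ\Phi\neq0$.

\medskip\noindent
\textbf{Step 2.} Let $f\in\Cinf(M)$ be supported in $\Phi^{-1}(I^\circ)$, and
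put $\varphi=\varphi_{2\pi t}$. We use the lifted flow to identify the fibres
of $\mathcal L^k$ over $\varphi(x)$ and $x$. Then
\[
\tr\big(R_k(t)\Op_k(f)\big)=\int_Mf(x)\,\Pi_k(\varphi(x),x)\,\frac{\omega^2}2 .
\]
The map $\varphi$ is an isometry. Hence $\mathrm{dist}(\varphi(x),x)$ is at
least a positive constant times the distance from $x$ to the fixed set of
$\varphi$. By (T3), up to an exponentially small error we may integrate over
small tubular neighbourhoods of the components $F$ of this fixed set which meet
$\supp f$.

If $t$ is irrational, these components are interior fixed points. If $t$ has
denominator $n\geq2$, they are isotropy spheres with $n\mid n_S$, or interior
fixed points which lie on no such sphere.

Near $F$ write $x=\exp_y(v/\sqrt k)$, with $y\in F$ and $v$ normal to $F$. In
normal coordinates at $y$ the map $\varphi$ is linear. In the radial
trivialization the identification of fibres is the constant $q^{k\Phi(p)}$,
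where $p$ is any point of $F$ fixed by the whole circle. The bound in (T3)
allows dominated convergence in $(y,v)$. Each complex normal direction, with
weight $w$, then yields the factor
\[
\frac1{2\pi}\int_{\mathbb C}e^{(q^w-1)|v|^2/2}\,\dd^2v=\frac1{1-q^w}.
\]
So an isolated point $p$ contributes
\[
\frac{q^{k\Phi(p)}f(p)}{(1-q^{a_p})(1-q^{-b_p})}+o(1),
\]
and a sphere $S$ contributes
\[
\frac k{2\pi}\,\frac{q^{kc_S}}{1-q^{w_S}}\int_Sf\,\omega+o(k).
\]

\medskip\noindent
\textbf{Step 3.} Apply Step 2 to $f_0$, $f_1$ and $f_2$. The terms coming from
$f_1$ and $f_2$ are absorbed by the error terms. This proves (i). For (ii), note
that $q^{kc_S}=1$ when $n\mid k$, and that $\Phi$ pushes $\omega|_S$ forward to
$(2\pi/n_S)\,\dd E$ on $I_S$.
\end{proof}

\section{Isospectrality}\label{sec:iso}

Here we establish Theorem~\ref{thm:main} and then deduce
Corollary~\ref{cor:all}. In the next three lemmas, $T$ and $T'$ are isospectral
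quantizations of two $S^1$-spaces, with no nondegeneracy assumption. Primes
refer to the second space.

\begin{lemma}\label{lem:global}
We have $I=I'$, $\rho=\rho'$, $g=g'$ and $\Lambda=\Lambda'$.
\end{lemma}

\begin{proof}
The Weyl law gives the first two equalities. Corollary~\ref{cor:dim} then gives
the other two.
\end{proof}

We shall use twice that the sequences $(z^l)_{l\in\Z}$, for distinct
$z\in\mathrm U(1)$, are linearly independent.

\begin{lemma}\label{lem:vertex}
For every $y\in I^\circ\times\mathrm U(1)$,
\[
\sum_{\zeta(p)=y}\frac1{a_pb_p}=\sum_{\zeta'(p')=y}\frac1{a_{p'}b_{p'}},
\]
where the sums run over interior fixed points.
\end{lemma}

\begin{proof}
Let $c\in I^\circ$ be an integer. Choose $\chi$ supported in $(c-1,c+1)$ with
$\chi(c)=1$. By \eqref{eq:stable} and Proposition~\ref{prop:trace}(i), the sum
\[
\sum_{\Phi(p)=c}\frac{e^{2\pi it\sigma(p)}}{(1-q^{a_p})(1-q^{-b_p})}
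\]
is the same for both systems at every irrational $t$. Fix $l\in\Z$, multiply by
$4\pi^2(t-l)^2$, and let $t\to l$. We find that
$\sum_{\Phi(p)=c}e^{2\pi il\sigma(p)}/(a_pb_p)$ is the same for both systems.
This holds for all $l$, and the lemma follows by linear independence.
\end{proof}

\begin{lemma}\label{lem:edge}
Let $S$ be an isotropy sphere of $M$, and let $E\in I_S\setminus\Z$. Suppose
that $z_{\tilde S}(E)\neq z_S(E)$ for every other isotropy sphere $\tilde S$
with $E\in I_{\tilde S}$. Then $M'$ has an isotropy sphere $S'$ such that
$E\in I_{S'}$, $z_{S'}(E)=z_S(E)$ and $n_S\mid n_{S'}$.
\end{lemma}

\begin{proof}
Put $n=n_S$. Apply \eqref{eq:stable} and Proposition~\ref{prop:trace}(ii) with
$t=l+1/n$, where $l\in\Z$. The function $\chi$ is arbitrary and the integrands
are continuous near $E$. Hence the sum
\[
\sum_{\tilde S:\ n\mid n_{\tilde S},\ E\in I_{\tilde S}}
\frac{e^{2\pi i\sigma_{\tilde S}(E)/n}}
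{n_{\tilde S}\,(1-e^{2\pi iw_{\tilde S}/n})}\;z_{\tilde S}(E)^l
\]
is the same for both systems, for all $l$. For the first system the sequence
$z_S(E)^l$ has a nonzero coefficient. It must therefore occur for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (ii)}]
We construct an isomorphism between the two graphs.

\medskip\noindent
\textbf{Step 1} (\emph{matching spheres on one level}).
Let $\mathcal E$ be the set of $E\in I\setminus\Z$ such that the numbers
$z_S(E)$, for the spheres $S$ of $M$ with $E\in I_S$, are pairwise distinct. By
(N2), the set $I\setminus\mathcal E$ is finite.

For $E\in\mathcal E$, Lemma~\ref{lem:edge} gives a map $S\mapsto S'$ between
the spheres which meet the level $E$ in $M$ and in $M'$. It preserves the value
$z_S(E)$, so it is injective. Since $n_{S'}\geq n_S$, we get
\begin{equation}\label{eq:ineq}
\sum_{S:\ E\in I_S}\Big(1-\frac1{n_S}\Big)\ \leq
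\sum_{S':\ E\in I_{S'}}\Big(1-\frac1{n_{S'}}\Big),
\end{equation}
where the right-hand sum is over all spheres of $M'$ which meet the level $E$.

Both sides of \eqref{eq:ineq} are constant between consecutive integers. Their
integrals over $I$ are $\Lambda$ and $\Lambda'$, which are equal by
Lemma~\ref{lem:global}. So \eqref{eq:ineq} is an equality for every
$E\in\mathcal E$. All its terms are positive. Hence, on each level
$E\in\mathcal E$, the map $S\mapsto S'$ is a bijection and $n_{S'}=n_S$.

\medskip\noindent
\textbf{Step 2} (\emph{matching edges}).
For an isotropy sphere $S$ of either space consider the compact arc
\[
\Gamma_S=\Big\{\Big(E,\ z_S(E),\ \frac{\dd\sigma_S}{\dd E}(E)\Big):
E\in I_S\Big\}.
\]
Distinct spheres of $M$ of the same order have disjoint arcs. If their
intervals overlap in more than a point, this is (N2). If the intervals meet in
one point, then the two poles on that level are interior fixed points. They are
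distinct, because the weights at a fixed point are coprime, so (N1) applies.

Let $S'$ be a sphere of $M'$ of order $n$. By Step 1, for
$E\in\mathcal E\cap I_{S'}$ there is a unique sphere $S$ of $M$ with
$z_S(E)=z_{S'}(E)$, and it has order $n$. By continuity, $S$ is locally
constant as a function of $E\in\mathcal E\cap I_{S'}$. So the derivatives of
$\sigma_S$ and $\sigma_{S'}$ also agree at $E$. Taking closures, we find that
$\Gamma_{S'}$ lies in the disjoint union of the arcs $\Gamma_S$ with $n_S=n$.
Being connected, it lies in a single $\Gamma_S$.

We claim that $I_{S'}=I_S$. Otherwise a pole $p'$ of $S'$ lies over the
interior of $I_S$. Then $p'$ is an interior fixed point, and
$\zeta'(p')=\zeta(x)$ for some point $x\in S$ which is not fixed.
Lemma~\ref{lem:vertex} gives an interior fixed point $p$ of $M$ with
$\zeta(p)=\zeta(x)$. This contradicts (N1), and the claim follows.

Together with Step 1, this yields a bijection $S\leftrightarrow S'$ between all
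isotropy spheres of $M$ and of $M'$, with $n_S=n_{S'}$ and
$\zeta(S)=\zeta'(S')$.

\medskip\noindent
\textbf{Step 3} (\emph{matching vertices}).
Let $p$ be an interior fixed point of $M$, and put $y=\zeta(p)$. By (N1), $p$
is the only fixed point over $y$. So Lemma~\ref{lem:vertex} reads
\begin{equation}\label{eq:mass}
\frac1{a_pb_p}=\sum_{\zeta'(p')=y}\frac1{a_{p'}b_{p'}} .
\end{equation}
Let $p'$ occur in this sum. If $a_{p'}>1$, then $p'$ is the lower pole of a
sphere $S'$ of order $a_{p'}$. The lower pole of the corresponding sphere $S$
lies over $y$, so it is $p$, and $a_{p'}=a_p$. Thus $a_{p'}\in\{1,a_p\}$, and
in the same way $b_{p'}\in\{1,b_p\}$.

Each term on the right of \eqref{eq:mass} is therefore at least $1/(a_pb_p)$.
So there is exactly one term. By Lemma~\ref{lem:vertex}, every interior fixed
point of $M'$ is obtained in this way. We get a bijection $p\leftrightarrow p'$
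between interior fixed points, with $\zeta(p)=\zeta'(p')$.

\medskip\noindent
\textbf{Step 4} (\emph{conclusion}).
Match the minimum with the minimum and the maximum with the maximum. Their
labels agree by Lemma~\ref{lem:global}. In both spaces an interior vertex is
determined by its image in the cylinder, and an extremal vertex by its level.
Corresponding spheres have the same image, so they have corresponding poles.
Hence the labelled graphs are isomorphic, and Theorem~\ref{thm:karshon}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm (i)}]
Condition (N1) consists of finitely many inequalities between the values of
$e^{2\pi i\sigma}$ on distinct orbits. Condition (N2) says that certain compact
arcs $\Gamma_S$ are disjoint, and these arcs depend continuously on $s$. So
both conditions are open.

Adding an invariant function to $s$ adds the same function to $\sigma$. An
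invariant function can take arbitrary values on finitely many orbits, so (N1)
is dense.

For (N2), write $I_S=[E_-,E_+]$ and put $h_S(E)=(E-E_-)(E_+-E)$. There is a
smooth invariant function $u_S$ which equals $h_S\circ\Phi$ on $S$ and vanishes
on the other isotropy spheres. To construct it near a pole, use linearizing
coordinates $(v_1,v_2)$ in which $S=\{v_2=0\}$, and take $h_S(\Phi(v_1,0))$.
Near the rest of $S$ take $h_S\circ\Phi$, and away from $S$ take $0$. Then glue
with an invariant partition of unity.

Replace $s$ by $s+\sum_S\beta_Su_S$. Fix $S\neq\tilde S$ and
$\beta_{\tilde S}$. Condition (N2) fails for this pair only if, for some
$l\in\Z$, the function $\beta_Sh_S-f_l$ has a zero with vanishing derivative in
$I_S\cap I_{\tilde S}$, where
\[
f_l=l+\sigma_{\tilde S}+\beta_{\tilde S}h_{\tilde S}-\sigma_S .
\]
If $h_S>0$ at this zero, then $\beta_S$ is a critical value of $f_l/h_S$. At an
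endpoint of $I_S$ the derivative of $h_S$ is nonzero, so at most one value of
$\beta_S$ is possible there. By the theorems of Sard and Fubini, (N2) holds for
almost every $(\beta_S)$. So (N2) is dense as well.
\end{proof}

For Corollary~\ref{cor:all} we use the principle that spectral clustering
forces periodicity, which goes back to Duistermaat--Guillemin \cite{DG} and
Helton \cite{He}.

\begin{lemma}\label{lem:periodic}
Let $A$ be a self-adjoint Toeplitz operator on a compact prequantized K\"ahler
manifold, and let $t\in\R$ and $\delta<\pi$. Suppose that, for each large $k$,
the spectrum of $W_k=\exp(2\pi iktA_k)$ lies in an arc of length $\delta$. Then
the Hamiltonian flow of the principal symbol of $A$ is the identity at time
$2\pi t$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the flow at time $2\pi t$, and suppose that it is not the
identity. Choose a real function $f\neq0$ with $(f\circ\varphi)f=0$. Egorov's
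theorem for Toeplitz operators (see \cite{BG,BPU}) states that
$W_k\Op_k(f)W_k^*=\Op_k(f\circ\varphi)+\Oh(k^{-1})$. Hence
$\|\Op_k(f)W_k\Op_k(f)\|\to0$.

On the other hand, the hypothesis gives
$|\langle W_ku,u\rangle|\geq\cos(\delta/2)\|u\|^2$ for all $u$. So the same
norm is at least $\cos(\delta/2)\|\Op_k(f)\|^2$, which has a positive limit by
(T1). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By the Weyl law, $\dim M'=4$ and $\Phi'(M')=I$. In particular
$\min\Phi'\in\Z$. Put $\beta=\max|\sigma|<1/4$. By Proposition~\ref{prop:nf},
the eigenvalues of $kT_k$ lie within $o(1)$ of $\Z+[-\beta,\beta]$, and hence
so do those of $kT'_k$. Lemma~\ref{lem:periodic} with $t=1$ shows that $\Phi'$
generates an action of $\R/2\pi\Z$. Its kernel has some finite order $n$,
because $\Phi'$ is not constant.

By \cite{Ka}, $M'$ has an invariant compatible complex structure. By a theorem
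of Charles (\cite{Ch03}; see also \cite[Section 5]{CPV}), the quantum spaces of
any two compatible complex structures are related, for large $k$, by unitary
maps which preserve Toeplitz operators and their principal symbols. So we may
assume that the complex structure of $M'$ is invariant.

Apply Proposition~\ref{prop:nf} to $T'$. The eigenvalues of $B'_k$ lie within
$o(1)$ of $\Z+[-\beta,\beta]$. By the Weyl law, $\sigma'$ takes its values in
this set. Since $M'$ is connected, they lie in one interval
$[l-\beta,l+\beta]$. By (T1), the spectrum of $B_k'$ lies within $o(1)$ of that
interval.

The operator $R'_k(1/n)$ is a scalar. So the spectrum of $\exp(2\pi ikT'_k/n)$
lies in an arc of length $4\pi\beta/n+o(1)$, and the same holds for $T$. By
Lemma~\ref{lem:periodic}, $\varphi_{2\pi/n}$ is the identity on $M$, so $n=1$.
Thus $T'$ is a quantization of an $S^1$-space, and Theorem~\ref{thm:main}(ii)
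applies.
\end{proof}

\section{Isospectral Kostant--Souriau operators}\label{sec:KS}

To prove Theorem~\ref{thm:KS} we need all linear relations among the functions
$\theta_{n,w,c}$. The last step of the next proof is the classical argument for
Chowla's theorem on the independence of cotangent values \cite{Cho}.

\begin{lemma}\label{lem:saw}
Let $d(n,w,c)$ be integers indexed by types, with only finitely many nonzero.
Then $\sum d(n,w,c)\,\theta_{n,w,c}$ vanishes on $\Z^2$ if and only if, for
every pair $(n,c)$,
\begin{equation}\label{eq:rel}
\sum_wd(n,w,c)=0\qquad\text{and}\qquad d(n,w,c)=d(n,-w,c)\ \text{ for all }w.
\end{equation}
\end{lemma}

\begin{proof}
The finite Fourier expansion of the fractional part gives
\[
\theta_{n,w,c}(j,k)=\frac{n-1}{2n}+\frac1{2n}\sum_{u=1}^{n-1}
\Big(-1+i\cot\frac{\pi uw}n\Big)\,e^{2\pi iu(j-kc)/n}.
\]
So the terms belonging to a pair $(n,c)$ which satisfies \eqref{eq:rel} add up
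to zero. This proves sufficiency.

Conversely, suppose that the sum vanishes, and discard all pairs which satisfy
\eqref{eq:rel}. If any pairs remain, choose one, $(n,c)$, with $n$ maximal. Let
$u$ be a unit modulo $n$. The character $e^{2\pi iu(j-kc)/n}$ of $\Z^2$ occurs
for no other remaining pair $(\tilde n,\tilde c)$. Indeed, its value at $(1,0)$
forces $n\mid\tilde n$, so $\tilde n=n$, and its value at $(0,1)$ then forces
$\tilde c=c$.

Write $d(w)=d(n,w,c)$. The real and imaginary parts of the coefficient of this
character give
\[
\sum_wd(w)=0,\qquad \sum_wd(w)\cot\frac{\pi uw}n=0 .
\]
Let $\psi$ be an odd Dirichlet character modulo $n$. The partial fraction
expansion of the cotangent gives
\[
\sum_{u\in(\Z/n)^\times}\psi(u)\cot\frac{\pi uw}n
=\overline{\psi(w)}\;\frac{2n}\pi\,L(1,\psi),
\]
and $L(1,\psi)\neq0$ by Dirichlet's theorem. Hence $d$ is orthogonal to every
odd character, which means that $d$ is even. So $(n,c)$ satisfies
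\eqref{eq:rel}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KS}]
Both spectra lie in $k^{-1}\Z$. So isospectrality means that $N(j,k)=N'(j,k)$
for all $j$ and all large $k$. By Lemma~\ref{lem:global}, in proving either
implication we may assume that $I$, $\rho$ and $g$ agree.

Let $[l,l+1]\subset I$ with $l\in\Z$, and let $E\in(l,l+1)$. Recall that
$\theta_S$ vanishes at the endpoints of $I_S$. So for large $k$ and
$j/k\in[l,l+1]$, formula \eqref{eq:mult} gives
\[
N'(j,k)-N(j,k)=\sum_{n,w,c}(\nu_E-\nu'_E)(n,w,c)\;\theta_{n,w,c}(j,k).
\]
The right-hand side is periodic in $j$ and in $k$. The pairs $(j,k)$ under
consideration meet every residue class modulo any integer. So it vanishes at
all these pairs if and only if it vanishes on $\Z^2$. Now apply
Lemma~\ref{lem:saw}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
For odd integers $u\leq v$ put
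\[
f_{u,v}(x)=\tfrac12(x-u)_++\tfrac12(x-v)_+ .
\]
Fix $0\leq r\leq N$. For $0\leq l<N$ define
\[
(F_l,G_l)=
\begin{cases}
(f_{6l+1,\,6l+3},\ f_{6l+3,\,6l+5})&\text{if }l<r,\\
(f_{6l+1,\,6l+5},\ f_{6l+3,\,6l+3})&\text{if }l\geq r.
\end{cases}
\]
The sum $F_l+G_l$ is the same in the two cases. Fix a large integer $H$ and let
\[
\Delta_r=\Big\{(x,y):\ 0\leq x\leq6N,\quad
\sum_lF_l(x)\leq y\leq H-\sum_lG_l(x)\Big\}.
\]
This is a convex polygon with integer vertices. Its two vertical edges meet
edges of integer slope. At every other vertex the slope changes by $1/2$, or by
$1$ between two integers. So $\Delta_r$ is a Delzant polygon.

The toric manifold $M_r$ of $\Delta_r$, with $\Phi$ the coordinate $x$, is a
prequantized $S^1$-space with $g=0$. The function $\rho(x)$ is the length of
the vertical slice of $\Delta_r$, and the isotropy spheres correspond to the
edges of non-integer slope \cite[Section~2]{Ka}.

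Thus $\rho$ does not depend on $r$, and all isotropy spheres have type
$(2,1,1)$. A non-integer level meets exactly one of them if it lies in some
interval $(6l+1,6l+5)$, and none otherwise. By Theorem~\ref{thm:KS}, the spaces
$M_0,\dots,M_N$ have isospectral Kostant--Souriau operators. Finally, $M_r$ has
two fixed spheres and $3N+r$ isolated fixed points, so its Euler characteristic
is $3N+r+4$.
\end{proof}

\begin{remark}
Assuming that the fixed points lie on distinct levels does not restore
uniqueness for $J$. Carry out the same construction over $[0,8]$, once with the
pair $(f_{1,7},f_{3,5})$ and once with the pair $(f_{1,5},f_{3,7})$. Both
spaces have interior fixed points on the levels $1,3,5,7$, and they are
isospectral by Theorem~\ref{thm:KS}. Their graphs differ, because the edges
join different levels.
\end{remark}

\section{Final remarks}

\subsection*{Counting fixed points}

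For Hamiltonian actions in dimension four, our results show how far the
approach to counting fixed points proposed in \cite[Section 7]{BMMT} can go. A
generic quantization determines the whole fixed point set and its weights. The
Kostant--Souriau operator does not determine even the number of isolated fixed
points. The subprincipal symbol makes the difference because it separates, on
the cylinder, orbits which lie on the same level of $\Phi$.

\subsection*{Open questions}

We have not described the isospectral classes of degenerate quantizations other
than $J$. We do not know whether the accuracy $o(k^{-3})$ can be lowered, or
whether the bound on $\sigma$ in Corollary~\ref{cor:all} is needed.

In higher dimensions the natural analogues of $S^1$-spaces are the torus
actions of complexity one. Their classification involves a further invariant of
homotopical nature, the painting of Karshon and Tolman \cite{KT}. The trace
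invariants used here do not record it.

\end{document}
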